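\documentclass[reqno, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}

\title{On the number of $(-1)$-curves on rational surfaces of large Picard rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

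\begin{abstract}
On the blow-up of the complex projective plane in $n\ge 10$ very general points, the number of $(-1)$-curves of degree at most $d$ grows like $d^{\delta_n}$, where $\delta_n$ is the critical exponent of the Weyl group of type $E_n$. We determine $\delta_n$ up to an additive error $O(1/(n\log^2 n))$ by means of an explicit equation. In particular, $\delta_n$ is asymptotic to $n/\log_2 n$. The same estimate holds for the Hausdorff dimension of the set of isotropic nef rays orthogonal to the canonical class.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Exceptional curves and their growth exponent}

Let $X_n$ be the blow-up of the complex projective plane in $n$ very general points. A \emph{$(-1)$-curve} on $X_n$ is a smooth rational curve of self-intersection $-1$, and its \emph{degree} is its intersection number with the pullback of a line. By classical work of Nagata \cite{Nag60}, the classes of these curves form a single orbit of the Weyl group $W_n$ of type $E_n$ as soon as $n\ge3$. The problem we address is how fast the number $N_n(d)$ of $(-1)$-curves of degree at most $d$ grows. There are four cases:
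\begin{enumerate}
\item $n\le 8$. Then $W_n$ is finite and $N_n(d)$ is bounded.
\item $n=9$. Then the $(-1)$-curves are parametrized by the lattice $E_8$, and $N_n(d)$ grows like $d^4$.
\item $n=10$. Then $W_n$ acts with finite covolume on the hyperbolic space of dimension $9$, and $N_n(d)$ grows like $d^8$.
\item $n\ge 11$. Then $W_n$ acts with infinite covolume on the hyperbolic space of dimension $n-1$.
\end{enumerate}

In the last two cases, the counting theorem of Oh--Shah \cite{OS13} gives
$$N_n(d)\sim c_n\, d^{\delta_n}\qquad (d\to\infty),$$
where $c_n>0$ and $\delta_n$ is the \emph{critical exponent} of $W_n$ (see Proposition~\ref{prop:counting}). This way of counting curves on surfaces was developed by Dolgachev \cite{Dol16}. It does not provide the value of the exponent, which for groups of infinite covolume is usually known only through numerical work in small rank, such as that of Boyd \cite{Boy73} on the Apollonian packing and of Baragar \cite{Bar11} on K3 surfaces. For $n\ge 11$, the inclusion $W_{10}\subseteq W_n$ and a theorem of Sullivan \cite{Sul84} and Tukia \cite{Tuk84} give $8\le\delta_n<n-2$. To our knowledge, even the order of magnitude of $\delta_n$ was not known. We determine $\delta_n$ up to an error that tends to zero.

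\begin{theorem}\label{thm:main}
For $n\ge 10$, let $\rho_n$ be the unique real solution $s$ of
\begin{equation}\label{eq:rho}
\sum_{k\ge 3}\binom{n-1}{2k}\left(\frac{n-5}{n-1}\,k\right)^{-s}=1 .
\end{equation}
Then
$$\delta_n=\rho_n+O\left(\frac{1}{n\log^2 n}\right).$$
\end{theorem}

The largest terms in \eqref{eq:rho} have $k$ close to $n/4$, which leads to a less precise but closed formula.

\begin{corollary}\label{cor:closed}
We have
$$\delta_n=\frac{n}{\log_2 n-2}+O\left(\frac{n}{\log^3 n}\right).$$
In particular, $\delta_n\to\infty$ and $\delta_n/n\to 0$.
\end{corollary}

These are statements about large $n$. The implied constants are effective, but we have not optimized them, and we obtain no new numerical information on an individual exponent such as $\delta_{11}$.

\subsection{Applications to Cremona transformations and the nef cone}

Several other families of objects on $X_n$ form orbits of $W_n$, and they all grow with the same exponent.

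\begin{corollary}\label{cor:orbits}
Let $n\ge 10$. As $d\to\infty$, each of the following numbers is asymptotic to a positive constant times $d^{\delta_n}$, with $\delta_n$ as in Theorem~\ref{thm:main}:
\begin{enumerate}
\item the number of birational morphisms $X_n\to\PP^2$, up to automorphisms of $\PP^2$, such that the pullback of a line has degree at most $d$;
\item the number of conic bundles on $X_n$ with fibers of degree at most $d$;
\item the number of real roots of the Kac--Moody root system $E_n$ of degree between $0$ and $d$.
\end{enumerate}
\end{corollary}

Part (1) counts the homaloidal nets whose base points lie among the $n$ given points. The complementary problem, in which the number of base points is unrestricted, was studied by Calabri, Cantat, Massarenti, Maucourant and Mella \cite{CCMMM}. They prove that the double logarithm of the number of homaloidal types of degree at most $d$ has order $\sqrt{\log d}$, so that the growth is no longer polynomial.

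The exponent $\delta_n$ is also visible in the shape of the nef cone. Let $K$ be the canonical class of $X_n$, and let $\Sigma_n$ be the set of rays spanned by real nef classes $v\neq 0$ with $v^2=K.v=0$. It is a closed subset of a sphere of dimension $n-2$. Any ten of the points contribute a sphere of dimension $8$ to $\Sigma_n$ (cf.\ \cite{CMR}). For large $n$, the set $\Sigma_n$ turns out to be much larger than these spheres and much smaller than the ambient one.

\begin{corollary}\label{cor:nef}
For $n\ge 10$, the set $\Sigma_n$ is the set of accumulation rays of the $(-1)$-curves of $X_n$. Its Hausdorff dimension is $\rho_n+O(1/(n\log^2n))$, which is asymptotic to $n/\log_2 n$.
\end{corollary}

\subsection{Strategy of the proof and outline}

We split a hyperbolic plane off $\Pic(X_n)$, spanned by the classes of two conic bundles. The group $W_n$ contains the exchange of these two isotropic vectors. It also contains, for each even subset of the $n-1$ singular fibers of the first bundle, a de Jonqui\`eres involution. Alternating these operations expands every class in the orbit of a line into a kind of continued fraction, whose digits are even subsets of $\{1,\ldots,n-1\}$. This is a form of the Noether--Castelnuovo algorithm, and it is close to the version of Blanc--Furter \cite{BF19}.

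A digit with $2k$ elements multiplies the size of a class by roughly $k$. For typical digits, the average factor is $k(n-5)/(n-1)+O(1/n)$, which explains \eqref{eq:rho}. The passage from such estimates to a critical exponent follows the method used for sets of continued fractions with restricted digits \cite{Goo41}.

The difficulty is that some digits hardly increase the size at all, and arbitrarily long strings of them occur. We show that such a string involves only eight of the fibers and fixes an isotropic vector, namely the null vector of an extended Dynkin diagram of type $\widetilde E_8$. As a consequence, these strings contribute a factor that is bounded independently of $n$ (Proposition~\ref{prop:runs}). Treating each of them as a single move, as is done for parabolic iterated function systems \cite{MU00}, we find that their effect on $\delta_n$ is negligible.

Section~\ref{sec:prelim} collects the results we use on Weyl groups and Kleinian groups, and reduces Corollaries~\ref{cor:orbits} and~\ref{cor:nef} to the estimates for $\delta_n$. Section~\ref{sec:reduced} sets up the expansion. Section~\ref{sec:proof} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:closed}.

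\section{Preliminaries on Weyl groups}\label{sec:prelim}

\subsection{Notation}

Throughout, $n\ge 10$ and $m=n-1$. The symbol $\log$ denotes the natural logarithm, and all implied constants are absolute.

The lattice $L=\Pic(X_n)$ has an orthogonal basis $e_0,\ldots,e_n$, where $e_0$ is the pullback of a line and $e_1,\ldots,e_n$ are the exceptional classes. Thus $e_0^2=1$, $e_i^2=-1$ for $i\ge 1$, and $K=-3e_0+e_1+\cdots+e_n$. The \emph{degree} of $v\in L\otimes\RR$ is $\deg v=v.e_0$. Only finitely many classes in $L$ have a given square and a given degree.

The \emph{Weyl group} $W=W_n$ is generated by the reflections $v\mapsto v+(v.r)r$ in the simple roots
$$e_0-e_1-e_2-e_3,\qquad e_i-e_{i+1}\quad (1\le i\le n-1).$$
It fixes $K$. The \emph{real roots} of $E_n$ are the elements of $W(e_1-e_2)$. By Nagata's results \cite{Nag60} (see also \cite{DO88}), the orbits $We_n$, $W(e_0-e_1)$ and $We_0$ consist, respectively, of the classes of $(-1)$-curves, the classes of fibers of conic bundles, and the pullbacks of a line under birational morphisms $X_n\to\PP^2$. We write $\cO=We_0$. In particular, all classes in $\cO$ are nef.

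\subsection{Critical exponent and limit set}

The group $W$ acts discretely on the hyperbolic space
$$\HH=\{v\in L\otimes \RR: v^2=1,\ \deg v>0\},$$
whose boundary $\partial\HH$ is the sphere of isotropic rays of positive degree. The distance from $e_0$ to $v\in\HH$ is $\operatorname{arcosh}(\deg v)$, and the stabilizer of $e_0$ in $W$ is finite. Hence the critical exponent of $W$ is
\begin{equation}\label{eq:delta}
\delta_n=\inf\Big\{s>0:\ \sum_{v\in\cO}(\deg v)^{-s}<\infty\Big\}.
\end{equation}
The \emph{limit set} $\Lambda\subseteq\partial\HH$ is the set of accumulation rays of $\cO$.

The simple roots cut out a fundamental polyhedron with finitely many walls, so $W$ is geometrically finite \cite{Bow93}. Its subgroup $W_{10}$ acts with finite covolume on a subspace of dimension $9$. Therefore $W$ is non-elementary and $\delta_n\ge 8$. We use the following two results, in which $\Gamma$ is a non-elementary, geometrically finite discrete group of isometries of $\HH$ with critical exponent $\delta$.

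\begin{theorem}[Sullivan \cite{Sul84}, see also \cite{BJ97}]\label{thm:sullivan}
The limit set of $\Gamma$ has Hausdorff dimension $\delta$.
\end{theorem}

\begin{theorem}[Oh--Shah {\cite[\S1]{OS13}}]\label{thm:ohshah}
Assume that $\Gamma$ is torsion-free and preserves the orientation, and that $\delta>1$. Let $v\in L\otimes\RR$ be a vector with discrete orbit such that the limit set of $\Gamma$ is not contained in $v^\perp$. Then there is $c>0$ such that
$$\#\{w\in\Gamma v:\ |\deg w|\le d\}\sim c\,d^{\delta}\qquad(d\to\infty).$$
\end{theorem}

In the terminology of \cite{OS13}, the condition $\delta>1$ ensures that the skinning size of $v$ is finite, and the condition on the limit set ensures that it is non-zero. The norm used is $\|w\|^2=2(\deg w)^2-w^2$.

The isotropic class $F_0=3e_0-e_1-\cdots-e_9$ spans a ray in $\Lambda$. Indeed, the infinite group $W_9$ fixes $F_0$. Thus every accumulation ray of $W_9e_0$ is isotropic and orthogonal to $F_0$, hence spanned by $F_0$.

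\begin{proposition}\label{prop:counting}
Let $v\in L$ be a class which is not a multiple of $K$. Then the number of $w\in Wv$ with $|\deg w|\le d$ is asymptotic to $c\,d^{\delta_n}$ for some $c>0$.
\end{proposition}
\begin{proof}
The images of $F_0$ under the permutations of $e_1,\ldots,e_n$ span $K^\perp$ over $\RR$. Hence $\Lambda$ is not contained in $w^\perp$ for any $w\in Wv$. By Selberg's lemma, $W$ has a torsion-free, orientation-preserving subgroup $\Gamma$ of finite index. It is geometrically finite, with limit set $\Lambda$ and critical exponent $\delta_n$. Now apply Theorem~\ref{thm:ohshah} to each of the finitely many $\Gamma$-orbits in $Wv$.
\end{proof}

This gives the asymptotic formula for $N_n(d)$ stated in the introduction, as well as Corollary~\ref{cor:orbits}. In view of Theorem~\ref{thm:sullivan}, the next statement reduces Corollary~\ref{cor:nef} to Theorem~\ref{thm:main} and Corollary~\ref{cor:closed}.

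\begin{proposition}\label{prop:limitset}
The sets $\Lambda$ and $\Sigma_n$ both coincide with the set $\Lambda'$ of accumulation rays of the $(-1)$-curves.
\end{proposition}
\begin{proof}
A ray in $\Lambda'$ is isotropic and orthogonal to $K$. It is nef, because a given irreducible curve has negative intersection with at most one $(-1)$-curve. Thus $\Lambda'\subseteq\Sigma_n$. Moreover, $\Lambda'$ is a non-empty, closed, $W$-invariant subset of $\partial\HH$, so it contains $\Lambda$.

It remains to show that $\Sigma_n\subseteq\Lambda$. Suppose that $v$ spans a ray in $\Sigma_n\setminus\Lambda$. Then $v$ has positive intersection with every class in $\cO$ and every ray in $\Lambda$. By compactness, there is $c>0$ such that $v.w\ge c\deg w$ for all $w\in\cO$. Hence the degree attains a minimum on $Wv$. Let $v'=de_0-\sum\mu_ie_i\in Wv$ realize this minimum, with $\mu_1\ge\cdots\ge\mu_n$. Minimality gives $d\ge\mu_1+\mu_2+\mu_3$, and $\mu_n\ge0$ because $v$ is nef.

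We have $\sum\mu_i=3d$ and $\sum\mu_i^2=d^2$. The first equation forces $\mu_3>0$, and so $\mu_1<d$. Bounding $\mu_i^2$ by $\mu_3\mu_i$ for $i\ge3$, we get
$$d(\mu_1+\mu_2-2\mu_3)\le d(d-3\mu_3)\le\mu_1(\mu_1-\mu_3)+\mu_2(\mu_2-\mu_3).$$
This is possible only if $\mu_1=\mu_2=\mu_3=d/3$. Then $\sum\mu_i(\mu_3-\mu_i)=0$, so every $\mu_i$ equals $0$ or $d/3$. Hence $v'$ is a positive multiple of $F_0$, and $v$ spans a ray in $\Lambda$, contrary to our assumption.
\end{proof}

\subsection{De Jonqui\`eres involutions}

Put
$$f_1=e_0-e_1,\qquad f_2=e_0-e_2,\qquad g_1=e_0-e_1-e_2,\qquad g_i=e_{i+1}\quad(2\le i\le m).$$
The isotropic vectors $f_1,f_2$ satisfy $f_1.f_2=1$. The $g_i$ form an orthogonal basis of their orthogonal complement, with $g_i^2=-1$. We have $K=-2f_1-2f_2+\sum g_i$ and $e_0=f_1+f_2-g_1$. From now on we write a class as
$$v=(a,b;x),\qquad\text{where } a=v.f_1,\quad b=v.f_2,\quad x_i=v.g_i\quad (1\le i\le m),$$
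and we call $a=a(v)$ the \emph{height} of $v$. For $v\in\cO$, the equations $v^2=1$ and $K.v=-3$ become
\begin{equation}\label{eq:noether}
\sum_i x_i^2=2ab-1,\qquad \sum_i x_i=2a+2b-3 .
\end{equation}

In this basis, the simple roots are $f_2-f_1$, $f_1-g_1-g_2$ and $g_i-g_{i+1}$ for $1\le i<m$. So $W$ contains the involution $\sigma(a,b;x)=(b,a;x)$ and all permutations of the $x_i$. For a subset $A\subseteq\{1,\ldots,m\}$ of even cardinality $2k$, define
$$J_A(a,b;x)=\Big(a,\ b+ka-\sum_{i\in A}x_i;\ x'\Big),\qquad x'_i=\begin{cases}a-x_i&\text{if } i\in A,\\ x_i&\text{if } i\notin A.\end{cases}$$
We have $J_AJ_B=J_{A\triangle B}$, and $J_{\{i,j\}}$ is the product of the reflections in $g_i-g_j$ and $f_1-g_i-g_j$. Hence $J_A\in W$ and $J_A^2=1$. The letter $A$ will always denote a subset of even cardinality.

The classes $g_i$, $f_1-g_i$ and $f_2-g_i$ lie in $We_n$. Together with \eqref{eq:noether}, this shows that every $v\in\cO$ satisfies
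\begin{equation}\label{eq:positive}
a,b\ge1,\qquad 0\le x_i\le\min(a,b),\qquad a\le\deg v=a+b-x_1\le a+b .
\end{equation}

\section{Reduced classes}\label{sec:reduced}

We call $v=(a,b;x)\in\cO$ \emph{reduced} if $x_i+x_j\le a$ for all $i\ne j$, and denote by $\cR$ the set of reduced classes. We call $v$ \emph{initial} if $a=b=1$. In this case $\sum x_i=1$ by \eqref{eq:noether}. So there are $m$ initial classes, one of which is $e_0$, and they are all reduced.

We begin with a quantitative form of Noether's inequality.

\begin{lemma}\label{lem:noether}
Let $v=(a,b;x)\in\cR$, with $x_1\ge\cdots\ge x_m$. Put $z=x_2$ and $D=\sum_{i\ge2}x_i(z-x_i)$. Then
\begin{equation}\label{eq:key}
(a-2z)(a+z)+3z+D\le 1+2(a-b)(a-z),
\end{equation}
and the three terms on the left are non-negative. In particular, $b<a$ unless $v$ is initial.
\end{lemma}
\begin{proof}
We have $0\le z\le x_1\le a-z$, which gives the non-negativity. By \eqref{eq:noether},
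$$2ab-1=x_1(x_1-z)+z\sum_ix_i-D\le(a-z)(a-2z)+z(2a+2b-3)-D,$$
and this rearranges to \eqref{eq:key}. If $b\ge a$, then the right-hand side of \eqref{eq:key} is at most $1$, so $z=0$. Thus $a^2\le1-2a(b-a)$, and $a=b=1$.
\end{proof}

Let $T_A=\sigma J_A$. For $u=(a,b;x)\in\cR$ and $|A|=2k$, the class $T_Au$ has second coordinate $a$, and its height is $r_A(u)\,a$, where
\begin{equation}\label{eq:ratio}
r_A(u)=k+\frac ba-\sum_{i\in A}\frac{x_i}{a}.
\end{equation}
If $T_Au$ is reduced and not initial, we call the pair $(u,A)$ a \emph{step} from $u$ to $T_Au$.

\begin{lemma}\label{lem:steps}
The following hold:
\begin{enumerate}
\item For every $v\in\cO$ there is a set $A$ such that $J_Av$ is reduced.
\item Every reduced class is reached from an initial class by a finite sequence of steps.
\item If $u\in\cR$ and $|A|=2k$, then $k-3<r_A(u)\le k+1$. If $k\ge5$, then $(u,A)$ is a step.
\item The abscissa of convergence of $\sum_{v\in\cR}a(v)^{-s}$ is $\delta_n$.
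\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $A$ such that the second coordinate of $J_Av=(a,b;x)$ is minimal. Applying $J_{\{i,j\}}$ adds $a-x_i-x_j$ to this coordinate, so $x_i+x_j\le a$.

(2) Let $v=(a,b;x)\in\cR$ be non-initial, and choose $A$ such that $u=J_A\sigma v$ is reduced. Then $(u,A)$ is a step to $v$, and $a(u)=b<a$ by Lemma~\ref{lem:noether}. We conclude by induction on the height.

(3) Write $u=(a,b;x)$. The bounds follow from \eqref{eq:ratio}, since $b\le a$ and $0\le\sum_{i\in A}x_i<2a+2b$. If $k\ge5$, then $T_Au=(a',a;x')$ with $a'>2a$, and $x'_i\le a$ by \eqref{eq:positive}. So $T_Au$ is reduced and not initial.

(4) By \eqref{eq:positive}, we have $\deg v\ge a(v)$ on $\cO$ and $\deg v\le2a(v)$ on $\cR$. The $2^{m-1}$ maps $J_A$ preserve the height, so for $s>0$ part (1) gives
$$2^{-s}\sum_{v\in\cR}a(v)^{-s}\le\sum_{v\in\cO}(\deg v)^{-s}\le2^{m-1}\sum_{v\in\cR}a(v)^{-s}.$$
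Now use \eqref{eq:delta}.
\end{proof}

Fix $\eps=10^{-3}$. We say that a reduced class $(a,b;x)$ is \emph{slow} if $0<a-b<\eps a$, and that a step is \emph{slow} if it ends in a slow class. A step $(u,A)$ which is not slow satisfies
\begin{equation}\label{eq:expansion}
r_A(u)\ge(1-\eps)^{-1}>1+\eps .
\end{equation}
To understand the slow steps, we attach to $v=(a,b;x)\in\cR$ the set
$$S(v)=\{i:\ x_i>2a/5\}.$$

\begin{lemma}\label{lem:slow}
Let $(u,A)$ be a slow step from $u$ to $v$. Then $S(u)=S(v)$, this set has exactly eight elements, and it contains $A$.
\end{lemma}
\begin{proof}
Write $v=(a,b;x)$. We may assume that $x_1\ge\cdots\ge x_m$, and we use the notation of Lemma~\ref{lem:noether}. Since $1\le a-b<\eps a$, the right-hand side of \eqref{eq:key} is at most $3\eps a^2$. Hence
$$0\le x_1-z\le a-2z\le3\eps a,\qquad D\le3\eps a^2 .$$
In particular $0.498\,a\le z\le a/2$. Let $S=\{i: x_i>z/2\}$. For $i\ge2$, the term $x_i(z-x_i)$ of $D$ is at least $x_iz/2$ if $i\notin S$, and at least $(z-x_i)z/2$ if $i\in S$. Therefore
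\begin{equation}\label{eq:concentration}
\sum_{i\notin S}x_i+\sum_{i\in S}|x_i-z|\le\frac{2D}{z}+3\eps a\le16\eps a .
\end{equation}
On the other hand, $\sum x_i=4a-2(a-b)-3$ differs from $4a$ by at most $5\eps a$. So $|S|\,z$ differs from $4a$ by at most $21\eps a$, which forces $|S|=8$. By \eqref{eq:concentration}, we have $|x_i-a/2|<0.02\,a$ for $i\in S$ and $x_i<0.02\,a$ for $i\notin S$. Thus $S=S(v)$.

Now write $u=(b,c;y)$, so that $y_i=b-x_i$ for $i\in A$ and $y_i=x_i$ otherwise. In both cases, $y_j>0.47\,a$ for $j\in S$. If some $i\in A$ were not in $S$, then $y_i>b-0.02\,a$. This would give $y_i+y_j>b$ for $j\in S$, although $u$ is reduced. Hence $A\subseteq S$. It follows that $y_i<0.02\,a<2b/5$ for $i\notin S$, and so $S(u)=S$.
\end{proof}

Let $\cN$ be the set of reduced classes which are not slow; it contains the initial classes. For $u\in\cN$, let $\cZ(u)$ be the set of classes reached from $u$ by a possibly empty sequence of slow steps. The following estimate is the main point of this section.

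\begin{proposition}\label{prop:runs}
There is a constant $C_0\ge1$, independent of $n$, such that for all $u\in\cN$ and all $s\ge5$,
$$\sum_{w\in\cZ(u)}\left(\frac{a(w)}{a(u)}\right)^{-s}\le C_0 .$$
If $S(u)$ is empty, then $\cZ(u)=\{u\}$.
\end{proposition}
\begin{proof}
Assume that $\cZ(u)\ne\{u\}$ and put $S=S(u)$. By Lemma~\ref{lem:slow}, the set $S$ has eight elements, which proves the last assertion and shows that $u$ is not initial. The same lemma gives $\cZ(u)\subseteq Gu$, where $G$ is the group generated by $\sigma$ and the $J_A$ with $A\subseteq S$.

Let $L_S$ be the sublattice of rank $10$ spanned by $f_1$, $f_2$ and the $g_i$ with $i\in S$. The group $G$ preserves $L_S$ and fixes the other $g_i$. Since it fixes $K$, it also fixes the primitive isotropic vector
$$F=2f_1+2f_2-\sum_{i\in S}g_i\in L_S .$$
So $\eta=w.F$ is the same for all $w\in Gu$. Consider the linear map
$$\pi\colon L\to\ZZ^9,\qquad \pi(a,b;x)=\big(a-b,\ (4x_i-a-b)_{i\in S}\big).$$
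Its restriction to $L_S$ has kernel $\ZZ F$. For $w=(a,b;x)\in\cZ(u)$, we have $\sum_{i\in S}x_i=2a+2b-\eta$ and $\sum_{i\in S}x_i^2\le2ab$. Expanding the squares, we find
\begin{equation}\label{eq:deviation}
\|\pi(w)\|^2\le 8(a-b)^2+\sum_{i\in S}(4x_i-a-b)^2\le8(a+b)\eta\le16\,a(w)\,\eta .
\end{equation}
The class $u$ is neither slow nor initial, so it satisfies $a-b\ge\eps a$. Thus \eqref{eq:deviation} for $w=u$ yields
\begin{equation}\label{eq:eta}
\eta\ge\eps^2a(u)/2 .
\end{equation}

The map $\pi$ is injective on $Gu$. Indeed, two classes in $Gu$ with the same image differ by a multiple $tF$, and comparing their squares gives $2t\eta=0$.

Next, let $F^\perp$ be the orthogonal complement of $F$ in $L_S$. The lattice $F^\perp/\ZZ F$ is negative definite and does not depend on $n$; it is of type $E_8$. Hence the kernel $G_0$ of the action of $G$ on this lattice has index bounded by an absolute constant. Fix $j\in S$, so that $g_j.F=1$. The component in $L_S$ of a class $w\in Gu$ has the form $\eta g_j+w_0$ with $w_0\in F^\perp$. For $\gamma\in G_0$, we obtain
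$$\gamma w-w=\eta(\gamma g_j-g_j)+(\gamma w_0-w_0)\in\eta L_S+\ZZ F .$$
Therefore $\pi(Gu)$ is contained in at most $[G:G_0]$ cosets of $\eta\ZZ^9$.

By \eqref{eq:deviation} and \eqref{eq:eta}, for $R\ge1$ the number of $w\in\cZ(u)$ with $a(w)\le R\,a(u)$ is thus at most
$$[G:G_0]\left(1+8\sqrt{R\,a(u)/\eta}\right)^9=O(R^{9/2}).$$
Every $w\in\cZ(u)$ has $a(w)\ge a(u)$. Summing over the ranges $2^l\le a(w)/a(u)<2^{l+1}$ for $l\ge0$ proves the proposition.
\end{proof}

\begin{remark}
The hypothesis that $u$ is not slow enters through \eqref{eq:eta}. For a slow class, $\eta/a$ can be arbitrarily small, and the argument gives no uniform bound. This is why a whole sequence of slow steps has to be treated at once.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It suffices to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:closed} for large $n$, so in this section $m=n-1$ is assumed to be sufficiently large. We call a set $A$ with $|A|=2k$ \emph{long} if $k\ge m/100$, and \emph{short} otherwise. Put $\kappa=1-4/m$ and
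$$P(s)=\sum_{k\ge m/100}\binom m{2k}(\kappa k)^{-s},\qquad \theta(s)=\sum_{0\le k<m/100}\binom m{2k}\max(1+\eps,k-3)^{-s}.$$
We first check that the short sets are negligible in \eqref{eq:rho}.

\begin{lemma}\label{lem:short}
For $s\ge m/(2\log m)$, we have $\theta(s)=O(m^{-2})$. Moreover,
$$0.6\,\frac m{\log m}<\rho_n<0.8\,\frac m{\log m}\qquad\text{and}\qquad P(\rho_n)=1+O(m^{-2}).$$
\end{lemma}
\begin{proof}
The terms of $\theta(s)$ with $k\le\sqrt m$ contribute at most $(\sqrt m+1)\,m^{2\sqrt m}(1+\eps)^{-s}=O(m^{-2})$. In the remaining terms, $k-3\ge\sqrt m/2$, and the binomial coefficients sum to at most $(50e)^{m/50}<e^{m/10}$. So these terms contribute at most $e^{m/10-m/4+o(m)}$.

Let $Q(s)$ be the left-hand side of \eqref{eq:rho}, which is a decreasing function of $s$. For $3\le k\le m/2$ we have $\kappa k\ge\max(1+\eps,k-3)$, and therefore $0\le Q(s)-P(s)\le\theta(s)$ for $s>0$. For $s=0.6\,m/\log m$, the term $k=\lfloor m/4\rfloor$ alone gives $Q(s)\ge e^{(\log2-0.6)m+o(m)}>1$. For $s=0.8\,m/\log m$, we have $Q(s)\le\theta(s)+2^m(m/200)^{-s}<1$. This locates $\rho_n$, and the estimate for $P(\rho_n)$ follows from $Q(\rho_n)=1$.
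\end{proof}

We call a reduced class $(a,b;x)$ \emph{flat} if $b\le200a/m$. By \eqref{eq:positive}, a flat class $u$ satisfies $x_i\le b\le a/3$. In particular, it lies in $\cN$ and $S(u)$ is empty. For $u\in\cR$, put
$$\Phi_s(u)=\sum_{A\text{ long}}r_A(u)^{-s}.$$
The factor $\kappa$ in \eqref{eq:rho} comes from the following computation.

\begin{lemma}\label{lem:long}
Let $u\in\cR$ and $1\le s\le m/\log m$.
\begin{enumerate}
\item If $A$ is long, then $(u,A)$ is a step and $T_Au$ is flat.
\item We have $\Phi_s(u)=P(s)\big(1+O(1/\log m)\big)$.
\item If $u$ is flat, then $\Phi_s(u)=P(s)\big(1+O(1/(m\log m))\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from Lemma~\ref{lem:steps}(3), because $r_A(u)>m/100-3\ge m/200$.

Fix $k$ with $m/100\le k\le m/2$, and write $r_A(u)=\kappa k+Y_A$ for $|A|=2k$. Since $k-2\le\kappa k\le k$, Lemma~\ref{lem:steps}(3) gives $|Y_A|\le3$. Taylor's formula then yields
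\begin{equation}\label{eq:taylor}
r_A(u)^{-s}=(\kappa k)^{-s}\left(1-\frac{sY_A}{\kappa k}+O\Big(\frac{s^2Y_A^2}{m^2}\Big)\right),
\end{equation}
which implies (2).

Now let $u=(a,b;x)$ be flat, and put $t=b/a$ and $\xi_i=x_i/a$. Then $1/a\le t\le200/m$, and \eqref{eq:noether} gives
$$\sum_i\xi_i=2+O(1/m),\qquad\sum_i\xi_i^2<2t=O(1/m).$$
Choose $A$ uniformly at random among the sets with $2k$ elements. By \eqref{eq:ratio}, we have $Y_A=4k/m+t-\sum_{i\in A}\xi_i$, so the mean of $Y_A$ is
$$\frac{4k}m+t-\frac{2k}m\sum_i\xi_i=O(1/m).$$
The events $i\in A$ are pairwise negatively correlated and the $\xi_i$ are non-negative. Hence the variance of $Y_A$ is at most $\sum\xi_i^2$, and the mean of $Y_A^2$ is $O(1/m)$ as well. The mean of \eqref{eq:taylor} is therefore $(\kappa k)^{-s}(1+O(s/m^2))$. Multiplying by $\binom m{2k}$ and summing over $k$ gives (3).
\end{proof}

We can now combine these estimates.

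\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau=C/(m\log^2m)$, where the absolute constant $C$ will be chosen in a moment, and put $s_\pm=\rho_n\pm\tau$. By Lemma~\ref{lem:short}, both numbers lie between $m/(2\log m)$ and $m/\log m$ for large $m$. Every term of $P$ has $\kappa k\ge m/200\ge\sqrt m$, so
$$P(s_+)\le e^{-C/(2m\log m)}P(\rho_n),\qquad P(s_-)\ge e^{C/(2m\log m)}P(\rho_n).$$
By Lemmas~\ref{lem:short} and~\ref{lem:long}, we can therefore fix $C$ such that, for all large $m$,
\begin{equation}\label{eq:choice}
\Phi_{s_-}(u)\ge1,\qquad\Phi_{s_+}(u)\le1-\frac1{m\log m},\qquad\Phi_{s_+}(w)\le2
\end{equation}
for every flat class $u$ and every $w\in\cR$. We claim that $s_-\le\delta_n\le s_+$. By Lemma~\ref{lem:steps}(4), it is enough to show that $\sum_{v\in\cR}a(v)^{-s}$ diverges for $s=s_-$ and converges for $s=s_+$.

\smallskip
\emph{Divergence for $s=s_-$.} Fix a flat class $u_0$, which exists by Lemma~\ref{lem:long}(1). The classes $T_{A_l}\cdots T_{A_1}u_0$, for all finite sequences of long sets $A_1,\ldots,A_l$, are flat, and we claim that they are pairwise distinct. Indeed, let $u$ be flat of height $a$, and write $T_Au=(a',a;x')$. Then $x'_i\ge2a/3$ for $i\in A$ and $x'_i\le a/3$ for $i\notin A$. So $T_Au$ determines $A$, and hence $u$. Since every step increases the height, the claim follows by induction on $l$.

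By the first inequality in \eqref{eq:choice}, the sequences of any given length contribute at least $a(u_0)^{-s}$ to the series. Thus the series diverges.

\smallskip
\emph{Convergence for $s=s_+$.} For $u\in\cN$, let $\cJ(u)\subseteq\cN$ be the set of classes reached from an element of $\cZ(u)$ by one step which is not slow. Put $M=6C_0$, with $C_0$ as in Proposition~\ref{prop:runs}. Define a weight on $\cN$ by $\varphi(v)=1$ if $v$ is flat and $\varphi(v)=M$ otherwise. We will show that
\begin{equation}\label{eq:contraction}
\sum_{v\in\cJ(u)}\varphi(v)\left(\frac{a(v)}{a(u)}\right)^{-s}\le q\,\varphi(u)\qquad\text{for all }u\in\cN,\quad\text{where } q=1-\frac1{2m\log m}.
\end{equation}

Let $w\in\cZ(u)$. A step $(w,A)$ with $A$ long ends in a class of weight $1$. A step $(w,A)$ which is not slow, with $A$ short and $|A|=2k$, has $r_A(w)\ge\max(1+\eps,k-3)$ by \eqref{eq:expansion} and Lemma~\ref{lem:steps}(3). So the left-hand side of \eqref{eq:contraction} is at most
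$$\sum_{w\in\cZ(u)}\left(\frac{a(w)}{a(u)}\right)^{-s}\big(\Phi_s(w)+M\theta(s)\big),$$
and $M\theta(s)\le1/(2m\log m)$ by Lemma~\ref{lem:short}. If $u$ is flat, then $\cZ(u)=\{u\}$, and \eqref{eq:choice} bounds this expression by $q$. If $u$ is not flat, then \eqref{eq:choice} and Proposition~\ref{prop:runs} bound it by $3C_0=M/2\le qM$. This proves \eqref{eq:contraction}.

By Lemma~\ref{lem:steps}(2), every class in $\cN$ is the last term of a sequence $v_0,\ldots,v_l$, where $v_0$ is initial and $v_{j+1}\in\cJ(v_j)$. There are $m$ initial classes, each of height $1$. Iterating \eqref{eq:contraction}, we obtain
$$\sum_{v\in\cN}a(v)^{-s}\le\sum_{v\in\cN}\varphi(v)\,a(v)^{-s}\le mM\sum_{l\ge0}q^l<\infty .$$
Finally, again by Lemma~\ref{lem:steps}(2), every reduced class lies in $\cZ(u)$ for some $u\in\cN$. By Proposition~\ref{prop:runs}, the sum over $\cR$ is at most $C_0$ times the sum over $\cN$, so it converges.

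We conclude that $|\delta_n-\rho_n|\le C/(m\log^2m)$.
\end{proof}

It remains to solve \eqref{eq:rho} approximately.

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
Write $\rho=\rho_n$, so that $\rho=O(m/\log m)$ by Lemma~\ref{lem:short}. The term $k=\lfloor m/4\rfloor$ shows that
$$\log P(\rho)\ge m\log2-\rho\log(m/4)-O(\log m).$$
For the opposite estimate, write $k=(1+y)m/4$, where $y\ge-24/25$ in every term of $P$. Then $(1+y)^{-1}\le e^{25|y|}$, and $\binom m{2k}\le2^me^{-my^2/2}$ by Hoeffding's inequality. So each of the at most $m$ terms of $P(\rho)$ is bounded by
$$2^m(\kappa m/4)^{-\rho}\exp\big(25\rho|y|-my^2/2\big)\le2^m(\kappa m/4)^{-\rho}\exp\big(625\rho^2/(2m)\big).$$
Since $\kappa^{-\rho}=O(1)$ and $P(\rho)=1+O(m^{-2})$, the two estimates give
$$\rho\log(m/4)=m\log2+O(m/\log^2m).$$
Hence $\rho_n=m/(\log_2m-2)+O(m/\log^3m)$. Replacing $m$ by $n$ changes the main term by $O(1)$, and the corollary follows from Theorem~\ref{thm:main}.
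\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar11} A.~Baragar, \emph{The ample cone for a K3 surface}, Canad. J. Math. \textbf{63} (2011), 481--499.

\bibitem{BJ97} C.~J.~Bishop and P.~W.~Jones, \emph{Hausdorff dimension and Kleinian groups}, Acta Math. \textbf{179} (1997), 1--39.

\bibitem{BF19} J.~Blanc and J.-P.~Furter, \emph{Length in the Cremona group}, Ann. H. Lebesgue \textbf{2} (2019), 187--257.

\bibitem{Bow93} B.~H.~Bowditch, \emph{Geometrical finiteness for hyperbolic groups}, J. Funct. Anal. \textbf{113} (1993), 245--317.

\bibitem{Boy73} D.~W.~Boyd, \emph{The residual set dimension of the Apollonian packing}, Mathematika \textbf{20} (1973), 170--174.

\bibitem{CCMMM} A.~Calabri, S.~Cantat, A.~Massarenti, F.~Maucourant and M.~Mella, \emph{Algebraic growth of the Cremona group}, arXiv:2503.04678.

\bibitem{CMR} C.~Ciliberto, R.~Miranda and J.~Ro\'e, \emph{On the boundary of the Mori cone of general blowups of the plane}, preprint, 2023.

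\bibitem{Dol16} I.~Dolgachev, \emph{Orbital counting of curves on algebraic surfaces and sphere packings}, in: K3 surfaces and their moduli, Progr. Math. \textbf{315}, Birkh\"auser, 2016, 17--53.

\bibitem{DO88} I.~Dolgachev and D.~Ortland, \emph{Point sets in projective spaces and theta functions}, Ast\'erisque \textbf{165} (1988).

\bibitem{Goo41} I.~J.~Good, \emph{The fractional dimensional theory of continued fractions}, Proc. Cambridge Philos. Soc. \textbf{37} (1941), 199--228.

\bibitem{MU00} R.~D.~Mauldin and M.~Urba\'nski, \emph{Parabolic iterated function systems}, Ergodic Theory Dynam. Systems \textbf{20} (2000), 1423--1447.

\bibitem{Nag60} M.~Nagata, \emph{On rational surfaces, II}, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. \textbf{33} (1960), 271--293.

\bibitem{OS13} H.~Oh and N.~A.~Shah, \emph{Equidistribution and counting for orbits of geometrically finite hyperbolic groups}, J. Amer. Math. Soc. \textbf{26} (2013), 511--562.

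\bibitem{Sul84} D.~Sullivan, \emph{Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups}, Acta Math. \textbf{153} (1984), 259--277.

\bibitem{Tuk84} P.~Tukia, \emph{The Hausdorff dimension of the limit set of a geometrically finite Kleinian group}, Acta Math. \textbf{152} (1984), 127--140.

\end{thebibliography}

\end{document}
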